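\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,slashed,hyperref}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\title{Global stability for collisionless plasmas in nonlinear electrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the three-dimensional relativistic Vlasov equation coupled to a nonlinear theory of electromagnetism, such as that of Born and Infeld. First, we prove that a conserved particle current decays at the optimal rate $t^{-3}$ even when weighted norms of the distribution function grow like $t^{3/4}$. We then use this estimate to show that dispersive solutions of the source-free field equations, of any size, are globally stable when a dilute plasma is added, and that the plasma undergoes modified scattering. We assume neither compact support nor neutrality, so that some particles may outrun the electromagnetic waves. In particular, the Vlasov--Born--Infeld system has global smooth solutions for small data, and for arbitrarily large fields if the Born parameter is large.
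\end{abstract}

\tableofcontents

\section{Introduction}

Maxwell's equations are the weak field limit of several nonlinear theories of electromagnetism. The best known was proposed by Born and Infeld \cite{BI} in order to give point charges a finite energy. Another, due to Heisenberg and Euler, describes the polarization of the vacuum by intense fields. In the absence of charges, the small solutions of such theories are well understood. Much less is known once they are coupled to matter.

This article concerns a collisionless plasma, described by a distribution function $f(t,x,p)$ on $\R_+\times\R^3\times\R^3$, in an electromagnetic field $F=(E,B)$. With $\gamma=\sqrt{1+|p|^2}$ and $v=p/\gamma$, the equations are
\begin{gather}
\partial_tf+v\cdot\nabla_xf+K_\Phi\cdot\nabla_pf=0,\qquad \Phi=F+M(F),\label{eq:vl}\\
\partial_tD-\curl H=-j,\qquad \dv D=\rho,\qquad \partial_tB+\curl E=0,\qquad\dv B=0.\label{eq:mx}
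\end{gather}
Here $(\rho,j)=\int(1,v)f\,dp$, and $K_U=\mathsf E+v\times\mathsf B$ is the Lorentz force of a field $U=(\mathsf E,\mathsf B)$. The fields $D=\partial_EL$ and $H=-\partial_BL$ derive from a Lagrangian $L(E,B)$. The usual coupling is $M=0$. We allow any smooth $M(F)=O(|F|^3)$, so as to include the force $D+v\times B$ used in \cite{Lee}.

\begin{definition}
A smooth function $L$ on an open neighbourhood $\mathcal O$ of $0$ in $\R^6$ is an \emph{admissible Lagrangian} if $L=\frac12(|E|^2-|B|^2)+O(|F|^4)$ near $0$, and $\partial_E^2L>0$, $\partial_B^2L<0$ on $\mathcal O$.
\end{definition}

The main example is the Born--Infeld Lagrangian
\[
L_b=b^2\Big(1-\sqrt{1-b^{-2}(|E|^2-|B|^2)-b^{-4}(E\cdot B)^2}\Big),
\]
which is admissible on $\{|E|<b\}$. The weak field Heisenberg--Euler Lagrangian is admissible near $0$. So is the Lagrangian of a Kerr medium, since we do not require Lorentz invariance.

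\subsubsection*{Global solutions of the Vlasov--Maxwell system}
For Maxwell's Lagrangian, Glassey and Strauss \cite{GS87} proved global existence for small, compactly supported data, and Rein \cite{Rein} proved the stability of solutions with suitable decay. The support assumptions were relaxed in \cite{Sch} and removed in \cite{Big20,Wang}. Wei and Yang \cite{WY} and Bigorgne \cite{Big22} allowed the field to be large. Modified scattering was obtained in \cite{Big22,PB}. Very recently, global existence for large data, with one species and a compactly supported distribution function, was proved in \cite{OAI}.

In all these works the field equations are linear, and every particle is slower than every wave. These two facts underlie the representation formula of \cite{GS86}, which gains a derivative on the field and on which \cite{GS87,WY,Big22} are based.

\subsubsection*{The nonlinear theories}
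Without matter, small data global existence for Born--Infeld equations is due to Chae and Huh \cite{CH} and, for the Maxwell--Born--Infeld system, to Speck \cite{Speck}. Born--Infeld plasmas are studied in the physics literature, see for instance \cite{BW}. To our knowledge, however, the only result on their Cauchy problem is that of Lee \cite{Lee}, who proved local existence in one and one-half dimensions and left global existence open. There are two obstacles.
\begin{enumerate}
\item The field equations are quasilinear. Their highest derivatives have to be estimated in $L^2$, without the help of a representation formula.
\item The waves are slower than the speed of light. For instance, Born--Infeld waves cross a constant magnetic field $B$ at speed $(1+|B|^2/b^2)^{-1/2}$. A particle with $|p|>b/|B|$ is faster than that, and can resonate with the waves\footnote{This is the mechanism of vacuum Cherenkov radiation, see \cite{MNJ}.}. Lee identifies this resonance as the obstruction to a global result. It cannot be ruled out by smallness if the momentum support is unbounded.
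\end{enumerate}
The first obstacle is shared by the Einstein--Vlasov system, for which the stability of Minkowski space is known \cite{FJS21,LT}. The second is not, because in that system particles and waves have the same light cones.

\subsubsection*{Stability of dispersive fields}
Let $\tau_\pm=1+|t\pm|x||$. We write $|\phi|_k=\sum_{|\alpha|\le k}|Z^\alpha\phi|$, where $Z$ ranges over the translations, the rotations, the Lorentz boosts and the scaling vector field. We fix $0<\kappa\le1/4$.

\begin{definition}
Let $\bar L$ be admissible on $\mathcal O$. A smooth solution $\bar F$ of \eqref{eq:mx} on $\{t\ge0\}$, with Lagrangian $\bar L$ and $\rho=j=0$, is \emph{dispersive} if its range is relatively compact in $\mathcal O$ and $\sup\tau_+\tau_-^{1+\kappa}|\bar F|_{15}<\infty$.
\end{definition}

We say that $(f_0,F_0)$ is a \emph{regular initial data set} if $f_0$ is a Schwartz function, $F_0$ is smooth with $\partial^\beta F_0=O(\jb x^{-2-|\beta|})$ for all $\beta$, and the two divergence constraints in \eqref{eq:mx} hold. Finally, $F^c=(x\jb x^{-3},0)$ denotes a regularized Coulomb field.

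\begin{theorem}[Global stability of dispersive fields]\label{th:main}
Let $\bar F$ be a dispersive solution for an admissible Lagrangian $\bar L$ on $\mathcal O$. Let $\mathcal K\subset\mathcal O$ be a compact set whose interior contains the closure of the range of $\bar F$, and let $\Lambda>0$. There is $\eps_0>0$ such that the following holds for $0<\eps\le\eps_0$. Let $L$ be admissible and $M=O(|F|^3)$ be smooth, both on a neighbourhood of $\mathcal K$, with
\[
\|L-\bar L\|_{C^{17}(\mathcal K)}\le\eps,\qquad\|M\|_{C^{16}(\mathcal K)}\le\Lambda.
\]
Let $(f_0,F_0)$ be a regular initial data set such that, for some $|q|\le\eps$ and all $|\beta|\le14$,
\begin{equation}\label{eq:data}
|\partial_{x,p}^\beta f_0|\le\eps(1+|x|+|p|)^{-100},\qquad
\big|\partial_x^\beta\big(F_0-\bar F(0)-qF^c\big)\big|\le\eps\jb x^{-2-\kappa-|\beta|}.
\end{equation}
Then the solution of \eqref{eq:vl}--\eqref{eq:mx} with these data is smooth for all $t\ge0$, and has the following properties.
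\begin{enumerate}
\item Pointwise decay: with $J=(\rho,j)$,
\[
|F-\bar F|_8\lesssim\frac{\eps}{\tau_+\tau_-},\qquad |J|_8+\tau_+|\partial J|_8\lesssim\frac{\eps}{\tau_+^3}.
\]
\item Self-similar limits: there are continuous functions $F_\infty$, $\rho_\infty$ on $\{|v|<1\}$ such that, for $t\ge1$,
\[
|t^2F(t,tv)-F_\infty(v)|\lesssim\gamma^3t^{-\kappa},\qquad|t^3\rho(t,tv)-\rho_\infty(v)|\lesssim\eps t^{-1/4}.
\]
\item Modified scattering: let $\mathcal C(p)=\gamma^{-1}(I-v\otimes v)K_{F_\infty(v)}$. There is a function $f_\infty$ such that, for $t\ge1$,
\[
\big\|f\big(t,y+tv-\mathcal C(p)\log t,p\big)-f_\infty(y,p)\big\|_{L^1_{y,p}\cap L^\infty_{y,p}}\lesssim\eps t^{-\kappa}.
\]
Moreover, $\rho_\infty(v)=\gamma^5\int f_\infty(y,p)\,dy$ almost everywhere.
\end{enumerate}
\end{theorem}

\begin{remark}
Since $\int\rho_\infty\,dv=\iint f_0\,dx\,dp$, the rate $t^{-3}$ is attained whenever the total charge is nonzero.
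\end{remark}

\begin{remark}
The theorem covers relativistic Maxwellian momentum distributions. The Schwartz assumption only serves to give smooth solutions: no constant depends on norms of the data other than those in \eqref{eq:data}. We have not optimized the weights or the number of derivatives.
\end{remark}

\begin{remark}
For Maxwell's Lagrangian and $M=0$, stronger results are known \cite{WY,Big22}. What is new is the case of a nonlinear theory. We prove nothing about large $f_0$.
\end{remark}

\subsubsection*{Application to the Vlasov--Born--Infeld system}
The constraints are linear in $(D,B)$. We solve them by setting
\begin{equation}\label{eq:BIdata}
D_0=D_1+\nabla\Delta^{-1}\textstyle\int f_0\,dp,\qquad B_0=B_1,
\end{equation}
where $D_1$, $B_1$ are smooth and divergence free, with $\partial^\beta(D_1,B_1)=O(\jb x^{-2-\kappa-|\beta|})$ for all $\beta$.

\begin{theorem}[Global existence for the Vlasov--Born--Infeld system]\label{th:BI}
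Let $L=L_b$, with either of the forces $E+v\times B$ and $D+v\times B$. Consider data \eqref{eq:BIdata} with $f_0$ a Schwartz function satisfying the first bound in \eqref{eq:data}. The solution is global and smooth, satisfies $|F|\lesssim(\tau_+\tau_-)^{-1}$ and $|J|\lesssim\tau_+^{-3}$, and undergoes modified scattering, in each of the following cases.
\begin{enumerate}
\item Small data: $b=1$, $|\partial^\beta(D_1,B_1)|\le\eps\jb x^{-2-\kappa-|\beta|}$ for $|\beta|\le14$, and $\eps$ is small enough.
\item Large fields: $D_1$, $B_1$ are arbitrary, and $\eps$ and $1/b$ are small enough in terms of $D_1$, $B_1$.
\end{enumerate}
\end{theorem}

\subsubsection*{A vector field method with growing norms}
We commute the field equations with the vector fields of Klainerman \cite{Kl}, and the transport equation with their complete lifts, as introduced for this purpose in \cite{FJS17}. At the top order we use only the unweighted energy of the field. No derivative is gained, and the relative speed of particles and waves plays no role. If $\mathcal F$ and $\mathcal V$ are the top order norms of $F$ and $f$, we obtain schematically
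\begin{equation}\label{eq:loop}
\mathcal F'\lesssim t^{-3/2}\mathcal V,\qquad \mathcal V'\lesssim\eps\,t^{-1/2}\mathcal F.
\end{equation}
This system is critical. It allows $\mathcal V$ to grow slightly faster than $t^{1/2}$, and a logarithmic loss in its coefficients would allow superpolynomial growth. We therefore need optimal decay at low order from norms that grow like a power of $t$.

Charge conservation provides it. If $S$ is the scaling vector field, the continuity equation can be written
\[
(S+3)\rho=\dv_x\int(x-tv)f\,dp.
\]
The right-hand side decays one power of $t$ faster than a general velocity average. Integrating along rays thus gives $|\rho|\lesssim t^{-3}$ as long as the norms grow more slowly than $t$. This is a variant of an idea of Bigorgne \cite{Big22}, who recovered optimal decay from logarithmically growing norms by studying spatial averages.

We apply this estimate both to $f$ and to a weight $W$ that is constant along the true characteristics. The use of the initial position of a characteristic goes back to \cite{BD}, and the difficulty of getting optimal decay from such weights is discussed in \cite{Big26}. Large momenta are controlled through the null structure of the Lorentz force, in the form used in \cite{Big20,Big22}. Only the equation $dF=0$ is needed for this step, and it is the same in every theory.

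\subsubsection*{Structure of the article}
Section \ref{se:pre} collects the algebraic facts that we use. Section \ref{se:dec} contains the decay estimate for conserved currents. Theorem \ref{th:main} is proved in Section \ref{se:proof} and Theorem \ref{th:BI} in Section \ref{se:BI}. The appendices recall a pointwise estimate for the wave equation and the local existence theory.

\section{Preliminaries}\label{se:pre}

\subsection{Basic notations}
The Minkowski metric has signature $(-,+,+,+)$, repeated indices are summed, $\Box=\partial^\mu\partial_\mu$, and $\partial$ denotes any derivative in $(t,x)$. We set $r=|x|$ and $\omega=x/r$, with $\omega=0$ at $x=0$. We write $\slashed\nabla=\nabla-\omega\partial_r$ and
\[
\varpi=(\tau_+\tau_-)^{-1},\qquad z=x-tv,\qquad\nu=1-v\cdot\omega.
\]
Note that $\|\varpi(t)\|_{L^2_x}\lesssim1$. Implicit constants may depend on $\kappa$, $\bar L$, $\bar F$, $\mathcal K$ and $\Lambda$, but not on $\eps$ or on the length of the time interval.

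\subsection{The field equations}
We identify $F=(E,B)$ with the $2$-form $F_{i0}=E_i$, $F_{ij}=\epsilon_{ijk}B_k$, and likewise $G=(D,H)$. Then \eqref{eq:mx} reads
\begin{equation}\label{eq:cov}
dF=0,\qquad\partial^\lambda G_{\mu\lambda}=J_\mu,\qquad G=F+P(F),\qquad P(F)=O(|F|^3).
\end{equation}
Let $\mathsf a=\partial_E^2L$, $\mathsf m=-\partial_B^2L$ and $\mathsf c=\partial_BD$, so that $\partial D=\mathsf a\,\partial E+\mathsf c\,\partial B$ and $\partial H=-\mathsf c^T\partial E+\mathsf m\,\partial B$. Write $\curl=R^k\partial_k$, with antisymmetric matrices $R^k$. The evolution equations in \eqref{eq:mx} become
\begin{equation}\label{eq:sym}
A^0\partial_tF=A^k\partial_kF-(j,0),\qquad
A^0=\begin{pmatrix}\mathsf a&0\\0&\mathsf m\end{pmatrix},\quad
A^k=\begin{pmatrix}\mathsf cR^k-R^k\mathsf c^T&R^k\mathsf m\\-\mathsf mR^k&0\end{pmatrix}.
\end{equation}
The matrices $A^\mu=A^\mu(F)$ are symmetric and $A^0$ is positive definite. Their derivatives with respect to $F$ are $O(|F|)$.

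\subsection{The commutation vector fields}
The vector fields $Z$ are
\[
\partial_\mu,\qquad\Omega_{ij}=x_i\partial_j-x_j\partial_i,\qquad\Omega_{0i}=t\partial_i+x_i\partial_t,\qquad S=t\partial_t+x\cdot\nabla_x.
\]
On phase space we use the corresponding fields $\wh Z$ of \cite{FJS17}, namely
\[
\partial_\mu,\qquad\wh\Omega_{ij}=\Omega_{ij}+p_i\partial_{p_j}-p_j\partial_{p_i},\qquad\wh\Omega_{0i}=\Omega_{0i}+\gamma\partial_{p_i},\qquad S.
\]
For a function $g(t,x,p)$ we set $|g|_k=\sum_{|\alpha|\le k}|\wh Z^\alpha g|$. For a tensor, $Z^\alpha$ acts on Cartesian components, and $\Lie^\alpha$ denotes the corresponding product of Lie derivatives. The operators $\Lie^\alpha$ and $Z^\alpha$ differ by a combination, with constant coefficients, of $Z^\beta$ with $|\beta|<|\alpha|$.

Let $T_\Phi=\partial_t+v\cdot\nabla_x+K_\Phi\cdot\nabla_p$ and $J[g]=\int(1,v)g\,dp$. The next lemma is standard, see \cite{FJS17,Big22}.

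\begin{lemma}\label{lem:comm}
Let $\Phi$ be a $2$-form and let $g$ be a regular solution of $T_\Phi g=0$.
\begin{enumerate}
\item With constant coefficients $c_{\beta\sigma}$,
\begin{equation}\label{eq:comm}
T_\Phi\wh Z^\alpha g=\sum_{|\beta|+|\sigma|\le|\alpha|,\ |\sigma|<|\alpha|}c_{\beta\sigma}\,K_{\Lie^\beta\Phi}\cdot\nabla_p\wh Z^\sigma g.
\end{equation}
\item Each current $J[\wh Z^\alpha g]$ is divergence free. The components of $Z^\alpha J[g]$ are constant linear combinations of those of the $J[\wh Z^\beta g]$, $|\beta|\le|\alpha|$.
\item If $\partial^\lambda U_{\mu\lambda}=J[g]_\mu$, then $\partial^\lambda(\Lie^\alpha U)_{\mu\lambda}$ is a constant linear combination of the $J[\wh Z^\beta g]_\mu$, $|\beta|\le|\alpha|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $V_U=\gamma K_U\cdot\nabla_p$. If $Z\ne S$, Poincar\'e covariance gives
\[
[\wh Z,\gamma T_0]=0,\qquad[\wh Z,V_U]=V_{\Lie_ZU},\qquad\Lie_ZJ[g]=J[\wh Zg].
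\]
For the scaling, $[S,\gamma T_0]=-\gamma T_0$, $[S,V_U]=V_{\Lie_SU}-2V_U$ and $SJ[g]=J[Sg]$. The first claim follows by induction. Since $\dv_pK_\Phi=0$, the current $J[g]$ is divergence free, and this property is preserved by $\Lie_Z$ for $Z\neq S$ and by $S$. This gives the second claim. For the third, $\Lie_Z$ commutes with the divergence if $Z\ne S$, while $\partial^\lambda(\Lie_SU)_{\mu\lambda}=(S+3)\partial^\lambda U_{\mu\lambda}$.
\end{proof}

\subsection{Vector field identities and weights}
We use the classical estimates
\begin{gather}
\tau_-^k|\partial^k\phi|\lesssim|\phi|_k,\qquad\tau_+\big(|(\partial_t+\partial_r)\phi|+|\slashed\nabla\phi|\big)\lesssim|\phi|_1,\label{eq:good}\\
|\phi(t,x)|\lesssim\tau_+^{-1}\tau_-^{-1/2}\,\big\||\phi|_2(t)\big\|_{L^2_x},\label{eq:KS}
\end{gather}
the last one being the Klainerman--Sobolev inequality \cite{Kl,Hor}. From $\gamma\partial_{p_i}=\wh\Omega_{0i}-\Omega_{0i}$ and $\omega^i\Omega_{0i}=S+(t-r)(\partial_r-\partial_t)$ we get
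\begin{equation}\label{eq:dp}
\gamma|\nabla_pg|\lesssim|g|_1+\tau_+|\partial g|\lesssim\tau_+|g|_1,\qquad\gamma|\omega\cdot\nabla_pg|\lesssim\tau_-|g|_1.
\end{equation}
The derivative in $p_i$ at fixed $t$ and $z$ is
\begin{equation}\label{eq:Y}
Y_i=\partial_{p_i}+\frac t\gamma(\delta_{ik}-v_iv_k)\partial_k=\frac1\gamma\Big(\wh\Omega_{0i}-v_iS-z_i\partial_t+v_i\,z\cdot\nabla_x\Big).
\end{equation}
Since $\wh\Omega_{0i}v_k=\delta_{ik}-v_iv_k$, $\wh\Omega_{0i}z_k=-z_iv_k$ and $Sz=z$, we have $|v|_k\lesssim1$ and $|z|_k\lesssim\jb z$. Finally,
\begin{equation}\label{eq:weights}
\gamma^{-2}\le2\nu,\qquad|v-\omega|^2\le2\nu,\qquad\tau_+\lesssim\gamma^2\jb z\,\tau_-.
\end{equation}
Indeed, $\gamma^{-2}\le2(1-|v|)\le2\nu$ and $|v-\omega|^2\le2-2v\cdot\omega$, while $t(1-|v|)\le t-r+|z|$.

\subsection{The null structure of the Lorentz force}
For $0\le\mu\le1$, we set
\[
\Theta_\mu=\tau_+^{-1-\mu}+\nu\,\tau_-^{-1-\mu}.
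\]
By \eqref{eq:weights} and the inequality of arithmetic and geometric means,
\begin{equation}\label{eq:amgm}
\gamma^{-1}\varpi^{(1+\mu)/2}\lesssim\Theta_\mu.
\end{equation}

\begin{lemma}\label{lem:null}
Let $0\le\mu\le1/4$ and let $U=(\mathsf E,\mathsf B)$ be a closed $2$-form with $|U|_1\le\tau_+^{-1}\tau_-^{-1-\mu}$ on $[0,T]\times\R^3$. Then $|K_U\cdot\nabla_pg|\lesssim\Theta_\mu|g|_1$ for every function $g$.
\end{lemma}
\begin{proof}
At $x=0$ this is immediate from \eqref{eq:dp}. For $x\ne0$, let $\mathsf G=\mathsf B-\omega\times\mathsf E$, so that
\[
K_U=(\mathsf E\cdot\omega)\omega+\omega\times\mathsf G+(v-\omega)\times\mathsf B.
\]
By \eqref{eq:dp},
\[
|K_U\cdot\nabla_pg|\lesssim\gamma^{-1}\big(\tau_-|U|+\tau_+|\mathsf G|+\tau_+|v-\omega||U|\big)|g|_1.
\]
The last term contributes $\nu\tau_-^{-1-\mu}$ by \eqref{eq:weights}. Moreover, $\tau_-|U|\le\varpi^{(1+\mu)/2}$. In view of \eqref{eq:amgm}, it remains to prove that $\tau_+|\mathsf G|\lesssim\varpi^{(1+\mu)/2}$.

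This is clear if $\tau_-\ge\tau_+/10$. Otherwise $|t-r|<t/2$. Faraday's law gives $\partial_r\mathsf G=(\partial_t+\partial_r)\mathsf B+\slashed\nabla\times\mathsf E$, so that $|\partial_r\mathsf G|\lesssim\tau_+^{-2}\tau_-^{-1-\mu}$ by \eqref{eq:good}. We integrate in $r$, away from the light cone, until $|t-r|=t/2$. This yields
\[
\tau_+|\mathsf G|\lesssim\tau_+^{-1}\tau_-^{-\mu}\Big(1+\log\frac{\tau_+}{\tau_-}\Big)\lesssim\tau_+^{-1}\tau_-^{-\mu}\Big(\frac{\tau_+}{\tau_-}\Big)^{(1-\mu)/2}=\varpi^{(1+\mu)/2}.\qedhere
\]
\end{proof}

\section{Decay estimates for conserved currents}\label{se:dec}

\subsection{A weighted Sobolev inequality}

\begin{lemma}\label{lem:sob}
For any smooth function $g$,
\[
\jb z^9\gamma^9|g(t,x,p)|\lesssim\big\|\jb z^{13}\gamma^9|g|_4(t)\big\|_{L^2_{x,p}}.
\]
\end{lemma}
\begin{proof}
At fixed $t$, the change of variables $(x,p)\mapsto(z,p)$ preserves the measure. The new coordinate derivatives are $\partial_{x_i}$ and $Y_i$. The coefficients in the last expression of \eqref{eq:Y} depend only on $(z,p)$, and all their derivatives are $O(\jb z)$. Hence the derivatives of $g$ in $(z,p)$ of order at most $4$ are $O(\jb z^4|g|_4)$. We conclude with the embedding $H^4\subset L^\infty$ on unit balls of $\R^6$.
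\end{proof}

\subsection{Optimal decay from growing norms}

\begin{proposition}\label{pro:decay}
Let $g$ be smooth for $0\le t\le T$, and suppose that $J=J[g]=(\rho,j)$ is divergence free. If
\[
\jb z^9\gamma^9|g|_2\le(1+t)^{3/4},
\]
then
\begin{gather}
|(S+3)J|+\tau_+|(S+4)\partial J|\lesssim\tau_+^{-13/4},\label{eq:SJ}\\
|J|+\tau_+|\partial J|\lesssim\tau_+^{-3}.\label{eq:J}
\end{gather}
\end{proposition}
\begin{proof}
We start from
\begin{equation}\label{eq:basic}
\int\jb z^{-4}\gamma^{-5}dp\lesssim\tau_+^{-3}.
\end{equation}
In the region $\mathcal E=\{t\le\tau_+/10\}$ this holds because $\jb z\gtrsim\tau_+$. Outside $\mathcal E$ it follows from the change of variables $p\mapsto z$, for which $dz=t^3\gamma^{-5}dp$.

Integration by parts gives $\Omega_{0i}\int h\,dp=\int(\wh\Omega_{0i}h+v_ih)\,dp$, and $Z\int h\,dp=\int\wh Zh\,dp$ for the other fields. By \eqref{eq:good} and \eqref{eq:weights}, for $k\le2$,
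\[
\Big|\partial^k\int h\,dp\Big|\lesssim\tau_-^{-k}\int|h|_k\,dp\lesssim\tau_+^{-k}\int\gamma^4\jb z^2|h|_k\,dp.
\]
Let $n=\int zg\,dp=x\rho-tj$. We apply the last inequality to $h=(1,v)g$ and to $h=zg$, and use \eqref{eq:basic}. For $k\le2$, we obtain
\begin{equation}\label{eq:crude}
|\partial^kJ|+|\partial^kn|\lesssim\tau_+^{-9/4-k}\quad\text{everywhere},\qquad|\partial^kJ|\lesssim\tau_+^{-13/4-k}\quad\text{in }\mathcal E,
\end{equation}
where the second bound uses a spare power of $\jb z$. This proves \eqref{eq:SJ} in $\mathcal E$.

Outside $\mathcal E$, $t$ and $\tau_+$ are comparable. The continuity equation and the identity $j=(x\rho-n)/t$ give
\[
(S+3)\rho=\dv n,\qquad(S+3)j=\frac xt\dv n-\frac1t(S+2)n.
\]
By \eqref{eq:crude}, these expressions are $O(\tau_+^{-13/4})$ and their first derivatives are $O(\tau_+^{-17/4})$. Since $\partial(S+3)=(S+4)\partial$, this proves \eqref{eq:SJ}.

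For $t+r\le1$, \eqref{eq:J} follows from \eqref{eq:crude}. Now fix a spacetime point $\xi$ on $\{t+r=1\}$. By \eqref{eq:SJ}, the derivatives in $\lambda\ge1$ of $\lambda^3J(\lambda\xi)$ and $\lambda^4(\partial J)(\lambda\xi)$ are $O(\lambda^{-5/4})$. These two quantities are therefore bounded, which is \eqref{eq:J}.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{se:proof}

\subsection{The norms and the bootstrap assumption}
Let $(f,F)$ be the maximal solution, on $[0,T^*)$, given by Proposition \ref{pro:loc}. Let $\bar P$ be the nonlinearity in \eqref{eq:cov} associated with $\bar L$, and set
\[
\wt F=F-\bar F,\qquad\wt P=P(F)-\bar P(\bar F).
\]
Then
\begin{equation}\label{eq:diff}
d\wt F=0,\qquad\partial^\lambda(\wt F+\wt P)_{\mu\lambda}=J_\mu.
\end{equation}
If the characteristic of $T_\Phi$ through $(t,x,p)$ starts at $(0,x_0,p_0)$, we set
\[
W(t,x,p)=(1+|x_0|^2+|p_0|^2)^{1/2},
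\]
so that $T_\Phi W=0$. For $0\le k\le14$, our norms are
\[
\mathcal F_k(t)=\big\||\wt F|_k(t)\big\|_{L^2_x},\qquad\mathcal V_k(t)=\big\|W^{50}|f|_k(t)\big\|_{L^2_{x,p}}.
\]
They are bounded on compact subintervals of $[0,T^*)$.

At $t=0$, we express time derivatives through \eqref{eq:vl} and through \eqref{eq:sym} for $F$ and for $\bar F$. An induction on the number of time derivatives gives $|\partial^\beta\wt F|\lesssim\eps\jb x^{-2-|\beta|}$ and $|\partial_{t,x,p}^\beta f|\lesssim\eps W^{-100}$ for $|\beta|\le14$. Hence
\begin{equation}\label{eq:init}
|\wt F|_{14}\lesssim\eps\jb x^{-2},\qquad|f|_{14}\lesssim\eps W^{-86}\qquad\text{at }t=0.
\end{equation}

We fix $\delta=1/100$ and make a single bootstrap assumption: for some $T<T^*$,
\begin{equation}\label{eq:boot}
|\wt F|_8\le\eps^{1/2}\varpi\qquad\text{on }[0,T]\times\R^3.
\end{equation}
The function $t\mapsto\sup_x\varpi^{-1}|\wt F|_8$ is finite and continuous on $[0,T^*)$. Indeed, it is $O(\eps)$ at $t=0$, and \eqref{eq:good} and \eqref{eq:KS} show that $\jb x^{5/2}\partial_tZ^\alpha\wt F$ is bounded on compact time intervals for $|\alpha|\le8$. We shall improve $\eps^{1/2}$ to $C\eps$ in the following steps.
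\begin{itemize}
\item We control the characteristics in Section \ref{se:char} and the low order derivatives of $f$ in Section \ref{se:low}.
\item We derive and solve the system \eqref{eq:loop} in Sections \ref{se:L2} and \ref{se:energy}.
\item We apply Proposition \ref{pro:decay} and integrate a wave equation for $\wt F$ in Section \ref{se:improve}.
\end{itemize}
Throughout, $\eps$ is taken small enough. By \eqref{eq:boot}, the segment from $\bar F$ to $F$ then stays in a fixed compact subset of the interior of $\mathcal K$, and
\begin{equation}\label{eq:Phi}
|F|_8+|\Phi|_8\lesssim\varpi,\qquad|M(F)|_8\lesssim\varpi^3.
\end{equation}

\subsection{Estimates on the characteristics}\label{se:char}
Let $\Theta=\Theta_\kappa+\eps^{1/2}\Theta_0$. We apply Lemma \ref{lem:null} to $\Lie^\beta\bar F$ with $\mu=\kappa$ and to $\Lie^\beta\wt F$ with $\mu=0$. For $\Lie^\beta M(F)$, we simply use \eqref{eq:dp} and \eqref{eq:Phi}. This gives
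\begin{equation}\label{eq:force}
|K_{\Lie^\beta\Phi}\cdot\nabla_pg|\lesssim\Theta|g|_1\qquad\text{for }|\beta|\le7.
\end{equation}

\begin{lemma}\label{lem:char}
For $t\le T$,
\begin{equation}\label{eq:W}
\gamma\lesssim W,\qquad\tau_+\lesssim W(1+t),\qquad\tau_+\lesssim W^3\tau_-,\qquad\jb z\lesssim W^3\log(2+t).
\end{equation}
Moreover, given $C_0>0$, if $\eps$ is small enough, then along every characteristic
\begin{equation}\label{eq:prop}
\exp\Big(C_0\int_s^t\Theta\,ds'\Big)\lesssim W\Big(\frac{1+t}{1+s}\Big)^\delta,\qquad0\le s\le t\le T.
\end{equation}
\end{lemma}
\begin{proof}
Along a characteristic, $u=t-r$ satisfies $\dot u=\nu>0$ almost everywhere. Thus $\int\nu\tau_-^{-1-\mu}dt=\int(1+|u|)^{-1-\mu}du$, and $\int_0^T\Theta_\mu\,dt\lesssim1$ for $\mu=\kappa$ and for $\mu=1$. By \eqref{eq:amgm}, $|\dot\gamma|/\gamma\lesssim\varpi/\gamma\lesssim\Theta_1$, so that $\gamma\lesssim W$. The second bound in \eqref{eq:W} follows from $r\le W+t$.

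By \eqref{eq:weights}, $u(t)\ge-W+ctW^{-2}$ for some $c>0$. With $t_*=2W^3/c$, we have
\begin{equation}\label{eq:u}
u(t)\ge\tfrac12ctW^{-2}\qquad\text{for }t\ge t_*.
\end{equation}
For $t\le t_*$, we have $\tau_+\lesssim W^3$. The third bound in \eqref{eq:W} follows in both cases. The fourth is a consequence of $|\dot z|\le t|K_\Phi|\lesssim\tau_-^{-1}\lesssim W^3(1+t)^{-1}$.

It remains to integrate $\Theta_0$. Its first term contributes at most $\log\frac{1+t}{1+s}$. Before time $t_*$, $u$ stays in $[-W,t_*]$, so the second term contributes at most $4\log W+C$. After time $t_*$, \eqref{eq:u} and $u\le t$ show that it contributes at most $\log\frac{1+t}{1+s}+3\log W+C$. Hence
\[
\int_s^t\Theta_0\,ds'\le2\log\frac{1+t}{1+s}+7\log W+C,
\]
and \eqref{eq:prop} holds as soon as $7C_0\eps^{1/2}\le\delta$.
\end{proof}

\subsection{Pointwise estimates for the transport equation}\label{se:low}
Let $T_\Phi g=0$ and $|\alpha|\le k\le7$. By \eqref{eq:comm} and \eqref{eq:force}, $|T_\Phi\wh Z^\alpha g|\lesssim\Theta|g|_k$. Gr\"onwall's lemma and \eqref{eq:prop} give
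\begin{equation}\label{eq:lowg}
|g|_k(t,x,p)\lesssim(1+t)^\delta\,W\,|g|_k(0,x_0,p_0).
\end{equation}
The next lemma removes the loss $(1+t)^\delta$ from the quantities that determine the coefficients of \eqref{eq:loop}.

\begin{lemma}\label{lem:low}
For $t\le T$,
\begin{gather}
|f|_7\lesssim\eps(1+t)^\delta W^{-85},\qquad|\partial f|\lesssim\eps W^{-79},\label{eq:lowf}\\
|\nabla_pf|\lesssim\eps(1+t)W^{-78},\qquad|\nabla_p\wh Z^\sigma f|\lesssim\eps(1+t)^{1+\delta}W^{-78}\quad(|\sigma|\le6),\label{eq:dpf}\\
\int W^{-40}dp\lesssim\tau_+^{-3}.\label{eq:intW}
\end{gather}
\end{lemma}
\begin{proof}
The first bound follows from \eqref{eq:lowg} and \eqref{eq:init}. Next, $T_\Phi\partial f=-K_{\partial\Phi}\cdot\nabla_pf$ and $|\partial\Phi|\lesssim\tau_+^{-1}\tau_-^{-2}$. By \eqref{eq:dp} and \eqref{eq:W},
\[
|T_\Phi\partial f|\lesssim\tau_-^{-2}|f|_1\lesssim\eps(1+t)^{\delta-2}W^{-79}.
\]
This is integrable along characteristics, which completes the proof of \eqref{eq:lowf}. The bounds \eqref{eq:dpf} follow from \eqref{eq:dp}, \eqref{eq:lowf} and $\tau_+\lesssim W(1+t)$.

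Finally, $g=W^{-40}$ is a smooth solution of $T_\Phi g=0$, with $|g|_2\lesssim W^{-38}$ at $t=0$. By \eqref{eq:lowg} and \eqref{eq:W},
\[
\jb z^9\gamma^9|g|_2\lesssim(1+t)^\delta\log^9(2+t).
\]
Its current is divergence free, so Proposition \ref{pro:decay} gives \eqref{eq:intW}.
\end{proof}

\subsection{$L^2$-estimates for the transport equation}\label{se:L2}

\begin{lemma}\label{lem:V}
For $k\le14$ and $t\le T$, with the convention $\mathcal F_{-1}=0$,
\[
\mathcal V_k(t)\lesssim\eps(1+t)^\delta\bigg(1+\int_0^t\frac{\mathcal F_k(s)+(1+s)^\delta\big(1+\mathcal F_{k-1}(s)\big)}{(1+s)^{1/2+\delta}}\,ds\bigg).
\]
\end{lemma}
\begin{proof}
Consider \eqref{eq:comm} for $|\alpha|\le k$. The terms with $|\beta|\le7$ are $O(\Theta|f|_k)$ by \eqref{eq:force}. If $|\beta|\ge8$, then $|\sigma|\le6$, and either $\sigma=0$ or $|\beta|\le k-1$. By \eqref{eq:dpf},
\[
|T_\Phi\wh Z^\alpha f|\lesssim\Theta|f|_k+h_k,\qquad h_k=\eps(1+t)W^{-78}\big(|\Phi|_k+(1+t)^\delta|\Phi|_{k-1}\big).
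\]
We apply Gr\"onwall's lemma along characteristics, together with \eqref{eq:prop}, multiply by $W^{50}$ and take the $L^2$ norm. Since the flow preserves $dx\,dp$, Minkowski's inequality and \eqref{eq:init} give
\[
\mathcal V_k(t)\lesssim\eps(1+t)^\delta+\int_0^t\Big(\frac{1+t}{1+s}\Big)^\delta\|W^{51}h_k(s)\|_{L^2_{x,p}}\,ds.
\]
In the chain rule for $Z^\beta M(F)$, $|\beta|\le14$, at most one factor has order larger than $8$. Hence $|\Phi|_k\lesssim|F|_k$, and $\||\Phi|_k\|_{L^2_x}\lesssim1+\mathcal F_k$. By \eqref{eq:intW}, $\|W^{-27}\|_{L^\infty_xL^2_p}\lesssim(1+s)^{-3/2}$. Therefore
\[
\|W^{51}h_k(s)\|_{L^2_{x,p}}\lesssim\eps(1+s)^{-1/2}\Big(\mathcal F_k+(1+s)^\delta(1+\mathcal F_{k-1})\Big).\qedhere
\]
\end{proof}

\subsection{Energy estimates for the field}\label{se:energy}
We first estimate the nonlinearity in \eqref{eq:diff}.

\begin{lemma}\label{lem:P}
For $t\le T$,
\begin{align}
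|Z^\alpha\wt P-P'(F)Z^\alpha\wt F|&\lesssim\varpi^2\big(|\wt F|_{|\alpha|-1}+\eps\varpi\big),&&1\le|\alpha|\le15,\label{eq:P1}\\
|\wt P|_k&\lesssim\varpi^2\big(|\wt F|_k+\eps\varpi\big),&&0\le k\le14.\label{eq:P2}
\end{align}
\end{lemma}
\begin{proof}
For $y\in\mathcal K$ and $\ell\le16$, Taylor's formula at $0$ gives
\[
|P^{(\ell)}(y)|\lesssim|y|^{(3-\ell)_+},\qquad|(P-\bar P)^{(\ell)}(y)|\lesssim\eps|y|^{(3-\ell)_+}.
\]
Since $|\bar F|_{15}\lesssim\varpi$, we get $|(P-\bar P)(\bar F)|_{15}\lesssim\eps\varpi^3$. We expand $Z^\alpha(P(F)-P(\bar F))$ by the chain rule, with $F=\bar F+\wt F$. Apart from $P'(F)Z^\alpha\wt F$, there are two kinds of terms.
\begin{itemize}
\item Terms $\big(P^{(\ell)}(F)-P^{(\ell)}(\bar F)\big)[Z^{\alpha_1}\bar F,\dots,Z^{\alpha_\ell}\bar F]$. They are $O(\varpi^2|\wt F|)$ by the mean value theorem.
\item Terms in which $P^{(\ell)}(F)$, with $\ell\ge2$, acts on derivatives of $\bar F$ and of $\wt F$ of order less than $|\alpha|$, at least one being a derivative of $\wt F$. We keep the highest derivative of $\wt F$. The others have order at most $7$ and are $O(\varpi)$ by \eqref{eq:boot}. These terms are $O(\varpi^2|\wt F|_{|\alpha|-1})$.
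\end{itemize}
This proves \eqref{eq:P1}. The bound \eqref{eq:P2} follows, since $|P'|\lesssim\varpi^2$ on the segment from $\bar F$ to $F$.
\end{proof}

\begin{lemma}\label{lem:F}
For $k\le14$ and $t\le T$,
\[
\mathcal F_k(t)\lesssim\eps+\int_0^t(1+s)^{-3/2}\mathcal V_k(s)\,ds.
\]
\end{lemma}
\begin{proof}
Let $|\alpha|\le k$, $U=\Lie^\alpha\wt F$ and $U'=\Lie^\alpha(\wt F+\wt P)$. By \eqref{eq:diff} and Lemma \ref{lem:comm}, the pair $(U,U')$ satisfies \eqref{eq:mx} in place of $(F,G)$, with a current $(\rho^\alpha,j^\alpha)$ that is a linear combination of the $J[\wh Z^\beta f]$, $|\beta|\le k$. We apply \eqref{eq:P1} to $\partial_\mu Z^\alpha$, and \eqref{eq:P2} to the lower order terms of $\Lie^\alpha$. This gives
\[
\partial_\mu U'=\big(I+P'(F)\big)\partial_\mu U+O(\mathcal R),\qquad\mathcal R=\varpi^2\big(|\wt F|_k+\eps\varpi\big).
\]
The computation that led to \eqref{eq:sym} now yields
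\[
A^0(F)\partial_tU=A^i(F)\partial_iU-(j^\alpha,0)+O(\mathcal R).
\]
We have $|\partial(A^\mu(F))|\lesssim|F||\partial F|\lesssim(1+t)^{-2}$ and $\|\mathcal R\|_{L^2_x}\lesssim(1+t)^{-2}(\mathcal F_k+\eps)$. By the Cauchy--Schwarz inequality in $p$ and \eqref{eq:intW}, $\|j^\alpha\|_{L^2_x}\lesssim(1+t)^{-3/2}\mathcal V_k$. The matrix $A^0$ is uniformly positive on $\mathcal K$. The energy inequality for symmetric hyperbolic systems and \eqref{eq:init} thus give
\[
\mathcal F_k(t)\lesssim\eps+\int_0^t\Big((1+s)^{-2}\mathcal F_k+(1+s)^{-3/2}\mathcal V_k\Big)ds,
\]
and we conclude by Gr\"onwall's lemma.
\end{proof}

\begin{proposition}\label{pro:top}
For $k\le14$ and $t\le T$,
\[
\mathcal F_k(t)\lesssim\eps(1+t)^{(k+1)\delta},\qquad\mathcal V_k(t)\lesssim\eps(1+t)^{1/2+(k+1)\delta}.
\]
\end{proposition}
\begin{proof}
Let $\mathcal X=\max_{k\le14}\sup_{t\le T}(1+t)^{-(k+1)\delta}\mathcal F_k(t)$, which is finite. Lemma \ref{lem:V} gives
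\[
\mathcal V_k(t)\lesssim\eps(1+\mathcal X)(1+t)^{1/2+(k+1)\delta}.
\]
Lemma \ref{lem:F} then gives $\mathcal X\lesssim\eps(1+\mathcal X)$, so that $\mathcal X\lesssim\eps$.
\end{proof}

\subsection{Improvement of the bootstrap assumption}\label{se:improve}
By Lemma \ref{lem:sob}, \eqref{eq:W} and Proposition \ref{pro:top},
\[
\jb z^9\gamma^9|f|_{10}\lesssim\log^{13}(2+t)\,\mathcal V_{14}(t)\lesssim\eps(1+t)^{3/4}.
\]
We may therefore apply Proposition \ref{pro:decay} to each $\wh Z^\beta f$, $|\beta|\le8$. With Lemma \ref{lem:comm}, we obtain
\begin{equation}\label{eq:Jfinal}
|J|_8+\tau_+|\partial J|_8\lesssim\eps\tau_+^{-3},\qquad|(S+3)J|+\tau_+|(S+4)\partial J|\lesssim\eps\tau_+^{-13/4}.
\end{equation}
By \eqref{eq:KS} and Proposition \ref{pro:top}, $|\wt F|_{10}\lesssim\eps\tau_+^{-1+13\delta}\tau_-^{-1/2}$. Hence \eqref{eq:P2} gives
\begin{equation}\label{eq:Pfinal}
|\wt P|_{10}\lesssim\eps\tau_+^{-5/2}\tau_-^{-2}.
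\end{equation}

Equation \eqref{eq:diff} implies $\Box\wt F_{\mu\lambda}=\partial_\lambda I_\mu-\partial_\mu I_\lambda$, where $I_\mu=J_\mu-\partial^\lambda\wt P_{\mu\lambda}$. Thus
\[
\Box\wt F=Q_1J+Q_2\wt P,
\]
where $Q_\ell$ is a homogeneous differential operator of order $\ell$ with constant coefficients. Let $\chi$ solve $\Box\chi=\wt P$ with zero Cauchy data, and write
\begin{equation}\label{eq:split}
\wt F=\Psi+Q_2\chi,\qquad\Box\Psi=Q_1J.
\end{equation}
Recall that $|\Box Z^\alpha\phi|\lesssim|\Box\phi|_{|\alpha|}$.

At $t=0$, \eqref{eq:P2} and \eqref{eq:init} give $|\wt P|_{14}\lesssim\eps\jb x^{-6}$. Computing the time derivatives of $\chi$ from its equation, we find
\begin{equation}\label{eq:chi0}
|\partial^\beta\chi(0,x)|\lesssim\eps\jb x^{-4-|\beta|}\qquad(|\beta|\le11).
\end{equation}
Lemma \ref{lem:wave} with $\lambda=1/2$ and \eqref{eq:Pfinal} give $|\chi|_{10}\lesssim\eps\tau_+^{-1}\tau_-^{-1/2}$. By \eqref{eq:good},
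\begin{equation}\label{eq:Qchi}
|Q_2\chi|_8\lesssim\eps\tau_+^{-1}\tau_-^{-5/2}.
\end{equation}
Next, $|\Psi|_9\lesssim\eps\jb x^{-2}$ at $t=0$, by \eqref{eq:init} and \eqref{eq:chi0}, and $|\Box\Psi|_8\lesssim\eps\tau_+^{-4}$ by \eqref{eq:Jfinal}. Lemma \ref{lem:wave} with $\lambda=1$ gives $|\Psi|_8\lesssim\eps\varpi$. Altogether,
\[
|\wt F|_8\le C\eps\varpi\qquad\text{on }[0,T]\times\R^3,
\]
with $C$ independent of $\eps$ and $T$. This improves \eqref{eq:boot}.

By continuity, all the estimates above hold on $[0,T^*)$. Suppose that $T^*<\infty$. Then $1+|x|+|p|\le C(T^*)W$, and Proposition \ref{pro:top} and \eqref{eq:Y} bound $\|F\|_{H^4}+\|\gamma^2f\|_{H^4}$ on $[0,T^*)$. Moreover, $F$ stays in a compact subset of the interior of $\mathcal K$. This contradicts Proposition \ref{pro:loc}. The solution is therefore global, and the first statement of Theorem \ref{th:main} is proved.

\subsection{Self-similar limits}
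We apply Lemma \ref{lem:wave} once more, to $(S+2)\Psi$. By \eqref{eq:split} and \eqref{eq:Jfinal},
\[
|\Box(S+2)\Psi|=|(S+4)Q_1J|\lesssim\eps\tau_+^{-17/4}.
\]
The Cauchy data of $(S+2)\Psi$ are $(x\cdot\nabla+2)\Psi(0)$ and $(x\cdot\nabla+3)\partial_t\Psi(0)$. The Coulomb tail does not affect their decay, because $(x\cdot\nabla+2)F^c=(3x\jb x^{-5},0)$ and $\curl(x\jb x^{-3})=0$. Thus \eqref{eq:data}, \eqref{eq:diff} and \eqref{eq:chi0} show that they satisfy the hypothesis of Lemma \ref{lem:wave} with $\lambda=1+\kappa$, up to a factor $C\eps$. Hence $|(S+2)\Psi|\lesssim\eps\tau_+^{-1}\tau_-^{-1-\kappa}$.

The other terms in $\Phi=\Psi+Q_2\chi+\bar F+M(F)$ satisfy $|\cdot|_1\lesssim\tau_+^{-1}\tau_-^{-1-\kappa}$, by \eqref{eq:Qchi}, \eqref{eq:Phi} and the assumption on $\bar F$. Therefore
\[
|(S+2)F|+|(S+2)\Phi|\lesssim\tau_+^{-1}\tau_-^{-1-\kappa}.
\]
On the ray $x=tv$ we have $\tau_-\ge t/(2\gamma^2)$. The time derivatives of $t^2F(t,tv)$ and $t^2\Phi(t,tv)$ are thus $O(\gamma^3t^{-1-\kappa})$. Both quantities converge, locally uniformly in $v$, and they have the same limit $F_\infty$ by \eqref{eq:Phi}. We obtain
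\begin{equation}\label{eq:Finf}
|t^2F(t,tv)-F_\infty(v)|+|t^2\Phi(t,tv)-F_\infty(v)|\lesssim\gamma^3t^{-\kappa}.
\end{equation}
Similarly, \eqref{eq:Jfinal} shows that the time derivative of $t^3\rho(t,tv)$ is $O(\eps t^{-5/4})$. This proves the second statement of Theorem \ref{th:main}.

\subsection{Modified scattering}
For $t\ge1$, let $g(t,y,p)=f(t,x,p)$, where $x=y+tv-\mathcal C(p)\log t$. By \eqref{eq:vl} and the first expression in \eqref{eq:Y},
\[
\partial_tg=-K_\Phi\cdot Yf+\frac1{t\gamma}\Big((I-v\otimes v)K_{t^2\Phi(t,x)-F_\infty(v)}\Big)\cdot\nabla_xf.
\]
For the first term, we use $|\Phi|\lesssim W^3t^{-2}$ and $|Yf|\lesssim\jb z|f|_1$. For the second, we use $|\partial\Phi|\lesssim\tau_+^{-1}\tau_-^{-2}$ and \eqref{eq:weights} at the points $tv+\theta z$, $0\le\theta\le1$. This gives
\[
|\Phi(t,x)-\Phi(t,tv)|\lesssim\gamma^4\jb z^3t^{-3}.
\]
Combining these bounds with \eqref{eq:Finf}, \eqref{eq:W} and \eqref{eq:lowf}, we obtain
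\[
|\partial_tg(t,y,p)|\lesssim\eps\,t^{-1-\kappa}\,W(t,x,p)^{-66}.
\]
The map $(y,p)\mapsto(x,p)$ and the characteristic flow both preserve the measure. Hence $\|\partial_tg\|_{L^1\cap L^\infty}\lesssim\eps t^{-1-\kappa}$, and $g$ converges to a limit $f_\infty$ at the stated rate.

Finally, for $\varphi$ continuous with compact support in the unit ball,
\[
\int\varphi(v)\,t^3\rho(t,tv)\,dv=\iint\varphi\Big(v+\frac{y-\mathcal C(p)\log t}t\Big)g\,dy\,dp\longrightarrow\iint\varphi(v)f_\infty\,dy\,dp.
\]
Since $dp=\gamma^5dv$, this identifies $\rho_\infty$ and completes the proof of Theorem \ref{th:main}.\qed

\section{Proof of Theorem \ref{th:BI}}\label{se:BI}
We first check that $L_b$ is admissible on $\{|E|<b\}$. By scaling, we may take $b=1$. The expression under the square root is a strictly concave quadratic function of $E$. It is also equal to $(1-|E|^2)+B\cdot(I-E\otimes E)B$, which for $|E|<1$ is a positive constant plus a positive definite form in $B$. Its square root therefore has a negative Hessian in $E$ and a positive Hessian in $B$.

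The constitutive relation can be inverted explicitly (see \cite{Lee}):
\begin{equation}\label{eq:inv}
E=\frac{D-b^{-2}(D\times B)\times B}{\sqrt{1+b^{-2}(|D|^2+|B|^2)+b^{-4}|D\times B|^2}}.
\end{equation}
Let $q=\frac1{4\pi}\iint f_0\,dx\,dp$. Expanding the Newton kernel gives, for $|\beta|\le14$,
\[
\Big|\partial^\beta\Big(\nabla\Delta^{-1}\textstyle\int f_0\,dp-qx\jb x^{-3}\Big)\Big|\lesssim\eps\jb x^{-3-|\beta|}.
\]
The two force laws correspond to $M=0$ and $M=(D-E,0)$.

In the first case of the theorem, take $\bar F=0$, $\bar L=L_1$ and $\mathcal K=\{|F|\le1/2\}$. By \eqref{eq:inv}, $E_0-D_0$ is cubic in the data. Theorem \ref{th:main} thus applies, with $\eps$ replaced by a constant multiple of it.

In the second case, let $\bar L$ be Maxwell's Lagrangian and let $\bar F$ be the solution of the vacuum Maxwell equations with data $(D_1,B_1)$. Each $Z^\alpha\bar F$ solves the homogeneous wave equation, so $\bar F$ is dispersive by Lemma \ref{lem:wave} with $\lambda=1+\kappa$. Let $\mathcal K$ be a large closed ball. As $b\to\infty$, the norms $\|L_b-\bar L\|_{C^{17}(\mathcal K)}$ and $\|M\|_{C^{16}(\mathcal K)}$ are $O(b^{-2})$, and \eqref{eq:inv} gives $\partial^\beta(E_0-D_0)=O(b^{-2}\jb x^{-6-|\beta|})$ for $|\beta|\le14$. Theorem \ref{th:main} applies, with $\eps$ replaced by a multiple of $\eps+b^{-2}$.\qed

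\appendix

\section{A pointwise estimate for the wave equation}
Estimates of the following type go back to John \cite{John}.

\begin{lemma}\label{lem:wave}
Let $\lambda>0$ and let $\phi$ be smooth on $[0,T]\times\R^3$, with
\[
|\Box\phi|\le\tau_+^{-3-\lambda}+\tau_+^{-2-\lambda}\tau_-^{-2},\qquad|\phi(0,x)|+\jb x|\partial\phi(0,x)|\le\jb x^{-1-\lambda}.
\]
Then $|\phi|\le C_\lambda\tau_+^{-1}\tau_-^{-\lambda}$.
\end{lemma}
\begin{proof}
By continuity, we may assume $r>0$. Let
\[
\mathcal I=\frac1r\int_{|t-r|}^{t+r}(1+\xi)^{-1-\lambda}d\xi.
\]
Then $\mathcal I\lesssim\tau_+^{-1}\tau_-^{-\lambda}$. This is clear if $r\ge\tau_+/4$. Otherwise $\tau_-\ge\tau_+/2$, and the interval of integration has length at most $2r$.

The mean of a radial function $h(|y|)$ over the sphere $|y-x|=s$ is $\frac1{2rs}\int_{|s-r|}^{s+r}\xi h(\xi)\,d\xi$. In Kirchhoff's formula, the terms containing $\partial\phi(0)$ are therefore $O(\mathcal I)$. The spherical mean of $\phi(0)$ is $O(\mathcal I)$ if $t\ge\tau_+/4$. Otherwise $\tau_-\ge\tau_+/2$, and this mean is $O(\tau_-^{-1-\lambda})$.

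If $h(s,\varrho)$ denotes the radial majorant of $|\Box\phi|$, the Duhamel term is at most
\[
\frac1{2r}\int_0^t\int_{|t-s-r|}^{t-s+r}\varrho\,h(s,\varrho)\,d\varrho\,ds.
\]
On the domain of integration, $\xi=s+\varrho$ lies in $[|t-r|,t+r]$ and $\zeta=s-\varrho$ lies in $[-\xi,\xi]$. Integrating first in $\zeta$ gives $O(\mathcal I)$ again.
\end{proof}

\section{Local existence}

\begin{proposition}\label{pro:loc}
In the setting of Theorem \ref{th:main}, there is a unique maximal smooth solution on an interval $[0,T^*)$ such that $F$ takes values in the interior of $\mathcal K$ and all the norms
\[
\|\jb x^{|\beta|}\partial^\beta F\|_{L^2_x},\qquad\|(1+|x|+|p|)^m\partial_{t,x,p}^\beta f\|_{L^2_{x,p}}
\]
are locally bounded in time. If $T^*<\infty$, then either $\|F\|_{H^4}+\|\gamma^2f\|_{H^4}$ is unbounded, or $F$ leaves every compact subset of the interior of $\mathcal K$.
\end{proposition}
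\begin{proof}
This is the classical iteration for quasilinear symmetric hyperbolic systems \cite{Kato,Majda}, applied to \eqref{eq:sym} and \eqref{eq:vl}; see \cite{Wol} for the Vlasov--Maxwell case. We record the points that concern the coupling and the weights.

Let $N_s=\|F\|_{H^s_x}+\|\gamma^2f\|_{H^s_{x,p}}$. Since $\gamma^{-2}\in L^2_p$, we have $\|j\|_{H^s}\lesssim N_s$. The force $K_\Phi$ is divergence free in $p$, and it is bounded by $|\Phi|$ together with all its $p$-derivatives. In the commutators, we estimate $\partial_x^k\Phi$ in $L^\infty$ if $k\le s-2$. Otherwise we estimate it in $L^2$, and the derivative of $f$ in $L^\infty_xL^2_p$ by means of its $H^2$ norm. With the usual Moser estimates for \eqref{eq:sym}, we get, for equivalent energies,
\[
N_4'\le C(N_4),\qquad N_s'\le C(N_{s-1})N_s\quad(s\ge5).
\]
Differences of solutions are estimated in the same way at the level $s=0$. This gives existence, uniqueness, smoothness and the continuation criterion. The constraints are propagated because $\partial_t\rho+\dv j=0$.

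The weights on $f$ are propagated because the transport equation is linear in $f$, with coefficients that are bounded together with their derivatives. For $F$, we show that $\jb x^m\partial_x^\beta F\in L^2$ for all $|\beta|\ge m$, by induction on $m$ and then on $|\beta|$, using the weights $\min(\jb x,R)^m$ and letting $R\to\infty$. Each commutator term is a product of derivatives of $F$ of total order $|\beta|+1$. If one factor has order at least $m$, it carries the whole weight. If not, the weight is shared among the factors, which are controlled by the induction hypothesis and the Sobolev embedding. Time derivatives are recovered from the equations.
\end{proof}

\end{document}
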